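\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{lemma}%
  \textbf{\thelemma\ #1}\ }

\newcommand{\CC}{\mathcal{C}}
\newcommand{\id}{\operatorname{id}}

\newcommand{\rows}[4]{\begin{array}{|c|}\hline
  #1\\ \hline #2\\ \hline #3\\ \hline #4\\ \hline\end{array}}

\newcommand{\sixteen}[2]{\begin{array}{|c|c|c|c|}\hline
  a_1&a_2&b_1&b_2\\ \hline p&#1&#2&r\\ \hline
  q_1&q_2&s_1&s_2\\ \hline c_1&c_2&d_1&d_2\\ \hline\end{array}}

\newcommand{\tile}[3]{\put(#1,#2){\makebox(0,0){$#3$}}}
\newcommand{\nine}[4]{\vcenter{\hbox{\setlength{\unitlength}{1.6pt}%
\begin{picture}(30,50)(0,0)
  \put(0,0){\line(1,0){30}}   \put(0,20){\line(1,0){30}}
  \put(0,30){\line(1,0){30}}  \put(0,50){\line(1,0){30}}
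  \put(0,0){\line(0,1){50}}   \put(30,0){\line(0,1){50}}
  \put(10,20){\line(0,1){10}} \put(20,20){\line(0,1){10}}
  \put(#1,40){\line(1,0){#2}} \put(0,10){\line(1,0){#1}}
  \tile{#3}{40}{a} \tile{#4}{45}{b} \tile{#4}{35}{r}
  \tile{5}{25}{p}  \tile{15}{25}{x} \tile{25}{25}{s}
  \tile{#3}{15}{q} \tile{#3}{5}{c}  \tile{#4}{10}{d}
  \linethickness{1.6pt}\put(#1,0){\line(0,1){50}}
\end{picture}}}}

\begin{document}

\begin{center}
  {\LARGE Note on dropping a tile\\[6pt] in a double semigroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  One figure of nine tiles, cut in two ways, shows that in a double
  semigroup an interior tile can drop from its row into the next.
  Dropping a tile and lifting it back on the other side of its
  neighbour proves Kock's sixteen-tile commutativity identity.  The
  same move permutes the interior of any rectangular array at will.
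  It also gives short proofs of Kock's results on cancellative and
  inverse double semigroups, and on the degenerate symmetry of strictly
  associative two-fold monoidal categories.
\end{abstract}

\section{Introduction and results}

\para{Commutativity with and without units.}
A \emph{double semigroup} is a set with two associative multiplications,
a horizontal one $xy$ and a vertical one $x/y$ (with $x$ drawn above
$y$), subject to the interchange law
\[
  xy\,/\,zw=(x/z)(y/w).
\]
Throughout, juxtaposition binds more tightly than the stroke.  When there
are units, the argument of Eckmann and Hilton~\cite{EH} walks one element
around another, with units filling the vacant places, and concludes that
$xy=yx$.  Without units this conclusion fails, as the example $xy=x/y=x$
shows.  Kock~\cite[Prop.~2.3]{Kock} discovered that it survives in the
interior of a large product:

\begin{quote}
\textbf{Proposition~\ref{main}.} \emph{Every double semigroup satisfies
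the identity}
\[
  \sixteen{x}{y}\;=\;\sixteen{y}{x}\;.
\]
\end{quote}

The purpose of this note is to give a simpler proof.  The tile $x$ is
allowed to leave its row at any interior position and enter the row below
at any interior position (Lemma~\ref{drop}).  So it can go down on the
left of $y$ and come up on the right.  Nothing else has to move.

\para{Earlier arguments.}
Kock's proof is a chain of twelve slidings, which follows all four
interior tiles and reaches the transposition as the product of a
$4$-cycle and a $3$-cycle.  The idea of sliding a wall by associativity
is his \cite[2.2]{Kock}, and it is all that we use.  Indeed, his first
four slidings carry a tile from one row to another, so an instance of
Lemma~\ref{drop} is contained in his computation.  What is added here is
that this move can be read off a single figure, and that its points of
departure and arrival are arbitrary.  The second observation makes the
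rotation of the four tiles unnecessary.

Bremner and Madariaga~\cite{BM} showed by computer that nine is the least
number of variables in a commutativity identity.  They found the
identities of that size as cycles in a graph whose edges are single
applications of the interchange law, and gave self-contained proofs.  One
of these identities implies Kock's by substitution; we recover it
in~\ref{further}.  Bagherzadeh and Bremner~\cite{BB} continued with ten
variables.  Any proof can be expanded into a path in such a graph, and no
claim is made that our path is new or the shortest.  The simplification is
that there is no longer a path to search for or to follow: there is one
lemma, with a two-line proof, used forwards and then backwards.

\para{Cancellative and inverse double semigroups.}
Kock deduced from his identity that these are commutative.  Their two
multiplications also coincide.  This is due to Selinger in the
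cancellative case \cite[Prop.~3.2.4]{DeWolf}, and to DeWolf and
Pronk~\cite{DP}, by way of double inductive groupoids, in the inverse
case.  We obtain these statements together in Corollary~\ref{comm}.

\para{Two-fold monoidal categories.}
In Section~\ref{Sec:cat} the same lemma proves the categorical result
of Kock's paper \cite[Prop.~3.2]{Kock}:

\begin{quote}
\textbf{Proposition~\ref{sym}.} \emph{A two-fold monoidal category with
strict associativity, strict interchange and weak units has a symmetry
$\sigma$ with $\sigma_{X,X}=\id$ for all $X$.}
\end{quote}

\noindent
As in \cite{Kock}, the symmetry is pulled back from an equality by
framing objects with units.  Here the two units need not be compared, and
the framing functor needs no multiplicative structure.

\section{Double semigroups}

\para{Rows and columns.}
By induction on $n$, the interchange law gives
\begin{equation}\label{cut}
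  u_1v_1/\cdots/u_nv_n=(u_1/\cdots/u_n)(v_1/\cdots/v_n).
\end{equation}
Thus a stack of rows can be cut into two columns, at a place chosen
freely in each row, and two columns of equal length can be joined into a
stack of rows.  In particular a rectangular array has the same value
whether it is multiplied by rows or by columns.

\begin{lemma}\label{drop}
In every double semigroup,
\[
  \rows{a\,b}{p\,x\,r}{q\,s}{c\,d}\;=\;\rows{a\,b}{p\,r}{q\,x\,s}{c\,d}\;.
\]
\end{lemma}

\begin{proof}
Let $M=a(b/r)\,/\,pxs\,/\,(q/c)d$, a stack of three rows.  Cut it to the
right of $x$, or to the left of $x$:
\[
  \nine{20}{10}{10}{25}\quad=\quad M\quad=\quad\nine{10}{20}{5}{20}
\]
Either way we get two columns of length four.  Joining them by
\eqref{cut},
\begin{align*}
  M&=(a/px/q/c)(b/r/s/d)=ab\,/\,pxr\,/\,qs\,/\,cd,\\
  M&=(a/p/q/c)(b/r/xs/d)=ab\,/\,pr\,/\,qxs\,/\,cd.\qedhere
\end{align*}
\end{proof}

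\begin{prop}\label{main}
Every double semigroup satisfies the identity
\[
  \sixteen{x}{y}\;=\;\sixteen{y}{x}\;.
\]
\end{prop}

\begin{proof}
Put $a=a_1a_2$, and likewise for $b,c,d,q,s$.  Drop $x$ and lift it again:
\begin{equation}\label{swap}
  \rows{a\,b}{p\,x\,y\,r}{q\,s}{c\,d}\;=\;
  \rows{a\,b}{p\,y\,r}{q\,x\,s}{c\,d}\;=\;
  \rows{a\,b}{p\,y\,x\,r}{q\,s}{c\,d}\;.
\end{equation}
The first equality is the lemma with $yr$ for $r$.  The second is the
lemma, read backwards, with $py$ for $p$.
\end{proof}

This completes the proof of the main result.  Observe that \eqref{swap}
holds for arbitrary $a,b,c,d,q,s$.  The rest of the note consists of
applications.

\begin{cor}
The value of a rectangular array in a double semigroup is unchanged by
any permutation of its interior entries.
\end{cor}

\begin{proof}
We may suppose that there are at least two interior entries.  The axioms
are symmetric in the two multiplications, so after transposing we may
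suppose that there are at least four rows.  Keep the border fixed, and
allow the inner rows to vary in length.  Every row has at least two
entries, so Lemma~\ref{drop} applies to any four consecutive rows.  It
moves an interior entry to any interior position of an adjacent inner
row.  As there are at least two inner rows, repeated moves take the entry
to any interior position whatever, its own row included.  Now treat the
entries one by one, in the reading order of the desired array, moving
each to the last interior position of the row where it belongs.
\end{proof}

\para{Two further identities.}\label{further}
Cutting $uu'/pxs/vv'$ on either side of $x$, exactly as in the lemma,
gives
\begin{equation}\label{pass}
  (u/px/v)(u'/s/v')=(u/p/v)(u'/xs/v').
\end{equation}
Four applications of \eqref{pass} prove the nine-variable identity
\cite[Thm.~4.1]{BM}, written here with the two multiplications exchanged:
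\begin{align*}
  (a/b/c)(d/ef/gh/i)&=(a/be/c)(d/f/gh/i)=(a/beg/c)(d/f/h/i)\\
                    &=(a/be/c)(d/gf/h/i)=(a/b/c)(d/gf/eh/i).
\end{align*}
We can also compare the two multiplications.  With $z=x/y$,
\begin{equation}\label{turn}
\begin{aligned}
  ab\,/\,pxyr\,/\,qs\,/\,cd
   &=ab\,/\,pxr\,/\,qys\,/\,cd   &&\text{by Lemma~\ref{drop}}\\
   &=ab\,/\,(p/q)z(r/s)\,/\,cd   &&\text{by interchange}\\
   &=(a/(p/q)z/c)(b/r/s/d)       &&\text{by \eqref{cut}}\\
   &=(a/p/q/c)(b/zr/s/d)         &&\text{by \eqref{pass}}\\
   &=ab\,/\,pzr\,/\,qs\,/\,cd    &&\text{by \eqref{cut}.}
\end{aligned}
\end{equation}
Selinger's argument, which I know through the account in \cite{BM}, also
uses ten variables, and an identity of this kind should be credited to
him.

\para{Removing the frame.}
A double semigroup is \emph{cancellative} if both multiplications admit
left and right cancellation.  It is \emph{inverse} if, for each of the two
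multiplications, every $x$ has exactly one \emph{inverse}, meaning an
element $x'$ with $xx'x=x$ and $x'xx'=x'$.

In an inverse semigroup,
\begin{equation}\label{red}
  uxv=uyv\ \text{ for all $u,v$}\qquad\Longrightarrow\qquad x=y.
\end{equation}
Indeed, the hypothesis lets us exchange $x$ and $y$ anywhere except at the
ends of a word.  Hence $x'yx'=x'xx'=x'$, and
\[
  yx'y=yy'(yx'y)y'y=yy'(xx'x)y'y=yy'xy'y=yy'yy'y=y.
\]
So $x$ and $y$ are both inverses of $x'$, and are therefore equal.

\begin{cor}\label{comm}
In a cancellative or inverse double semigroup, $xy=yx=x/y$ for all $x,y$.
\end{cor}

\begin{proof}
Let $w$ be $yx$ or $x/y$.  By \eqref{swap} and \eqref{turn},
\[
  u\,/\,pxyr\,/\,v=u\,/\,pwr\,/\,v
\]
for all $p,r$ and all $u,v$ of the form $u=ab$, $v=qs/cd$.  In the
cancellative case, cancel $u,v$ and then $p,r$.  In the inverse case every
element is both a horizontal and a vertical product, so $u$ and $v$ are
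arbitrary.  Apply \eqref{red} vertically and then horizontally.
\end{proof}

\section{Two-fold monoidal categories}\label{Sec:cat}

\para{The setting.}
Let $\CC$ be a category with two functors $\CC\times\CC\to\CC$, written
$XY$ and $X/Y$, which satisfy the associative and interchange laws
strictly.  The identities of the previous section then hold for objects
and for arrows.  An object will also stand for its identity arrow, and
composition is written $\circ$.

Suppose that the horizontal multiplication has a weak unit $I$, with
natural isomorphisms $\lambda_X\colon IX\to X$ and
$\rho_X\colon XI\to X$ such that $X\lambda_Y=\rho_XY$, and that the
vertical multiplication likewise has a weak unit $J$.  No compatibility
between $I$ and $J$ is assumed.

\begin{prop}\label{sym}
The horizontal monoidal structure of $\CC$ has a symmetry $\sigma$ with
$\sigma_{X,X}=\id$ for all $X$.  By transposition, so does the vertical
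one.
\end{prop}

\begin{proof}
Put $E=IJ$, and for $n\geq2$ consider the functor
\[
  T_n(X)=E\,/\,IXI\,/\,\underbrace{E/\cdots/E}_{n}\;.
\]
Since $E\simeq J$, this is isomorphic to the identity functor, and hence
fully faithful.  By \eqref{swap} we have $T_2(XY)=T_2(YX)$, so there is a
unique arrow $\sigma_{X,Y}\colon XY\to YX$ with $T_2(\sigma_{X,Y})=\id$.
It is natural, because $T_2$ is faithful and \eqref{swap} also gives
$T_2(fg)=T_2(gf)$ for arrows $f,g$.

Call an arrow $f$ \emph{negligible} if $T_n(f)$ is an identity for some
$n$.  The same is then true for all larger $n$, as
$T_{n+1}(f)=T_n(f)/E$.  Identities and the arrows $\sigma_{X,Y}$ are
negligible, and so are composites of negligible arrows.  If $f$ is
negligible and $Z$ is an object, then $fZ$ and $Zf$ are negligible:
dropping $Z$ by $n+1$ rows with Lemma~\ref{drop} gives
\[
  T_{n+2}(fZ)=T_n(f)\,/\,IZJ\,/\,E=T_{n+2}(Zf).
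\]
Finally, parallel negligible arrows are equal, since the $T_n$ are
faithful.  This proves all of the equations
\begin{gather*}
  \sigma_{Y,X}\circ\sigma_{X,Y}=\id,\qquad \sigma_{X,X}=\id,\\
  \sigma_{X,YZ}=(Y\sigma_{X,Z})\circ(\sigma_{X,Y}Z),\qquad
  \sigma_{XY,Z}=(\sigma_{X,Z}Y)\circ(X\sigma_{Y,Z}).
\end{gather*}
Thus $\sigma$ is a symmetry of the required kind.  (The equation
$\lambda_X\circ\sigma_{X,I}=\rho_X$, sometimes listed as an axiom, holds
for every braiding \cite[Prop.~2.1]{JS}.)
\end{proof}

\end{document}
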